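\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}

\begin{center}
{\Large\bf A short construction of the holonomy groupoid\\[3pt]
of a singular foliation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give an elementary proof of the theorem of Androulidakis and Skandalis
on the holonomy groupoid of a singular foliation. Two germs of smooth maps
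into the foliated manifold are declared equivalent if one is obtained from
the other by flowing along the foliation for variable times which vanish at
the base point. The holonomy groupoid consists of the germs of products of
flows, modulo this relation. The continuity of its operations, its
minimality and its identification in the almost regular case all follow by
lifting flows.
\end{abstract}

\section*{Introduction}

A singular foliation on a manifold $M$ is a locally finitely generated
module $\cF$ of compactly supported vector fields, closed under brackets.
Its leaves are the orbits of the group $\Gamma=\exp\cF$ generated by the
flows of these vector fields. Every Lie groupoid over $M$ defines such a
module, and one would like to go back from the module to a groupoid which is
as small as possible.

For regular foliations this is achieved by the graph of Winkelnkemper
\cite{W}. Following Pradines and Bigonnet \cite{P,BP}, Debord \cite{D1}
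treated the \emph{almost regular} foliations, which come from a Lie
algebroid whose anchor is injective over a dense open set. The general case
is the main theorem of Androulidakis and Skandalis \cite{AS}:

\begin{theorem}\label{main}
To every singular foliation $(M,\cF)$ one can associate a topological
groupoid $\Hol(\cF)\rightrightarrows M$ with the following properties.
\begin{enumerate}
\item The orbits of $\Hol(\cF)$ and the leaves of $\cF$ coincide.
\item Let $G\rightrightarrows M$ be a Lie groupoid defining $\cF$. Its
$s$-connected component $G_0$ is an open subgroupoid, and there is a
surjective morphism $G_0\to\Hol(\cF)$ over $\id_M$. This morphism is
continuous and open.
\item For a regular or almost regular foliation, $\Hol(\cF)$ is canonically
isomorphic, as a topological groupoid, to the holonomy groupoid of
Winkelnkemper, Pradines--Bigonnet and Debord.
\end{enumerate}
\end{theorem}

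Two constructions are in use. In \cite{AS} the groupoid is glued from an
atlas of bi-submersions. Before it can be defined, one needs pull-back
foliations, minimal systems of generators, stability of bi-submersions under
composition, bisections, and a local normal form which makes the gluing
relation symmetric. Garmendia and Villatoro \cite{GV} take instead a
quotient of a diffeological space of paths. They use time-dependent vector
fields, transversal slices, and the holonomy transformations of
Androulidakis and Zambon, together with lemmas from \cite{AZ} on changes of
slice. A variant in \cite[\S2.5]{LLR} describes the groupoid, without its
topology, by germs of time-dependent flows. The two methods have recently
been extended to other settings in \cite{TZ} and \cite{JV} respectively.

Like these descriptions by flows, ours presents $\Hol(\cF)$ as a quotient of
a groupoid of germs. That it is a quotient of $\Gamma\ltimes M$ is already
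remarked in \cite[\S3.1]{AS}. The simplification lies in the choice of the
relation. For smooth maps $\varphi,\psi$ from \emph{any} manifold $P$ to
$M$, write $\varphi\approx_p\psi$ if, for $z$ near $p\in P$,
\[
\psi(z)=e^{f_1(z)X_1}\cdots e^{f_k(z)X_k}\varphi(z),
\qquad X_i\in\cF,\quad f_i(p)=0 .
\]
An arrow with source $x$ is an element of $\Gamma$ modulo $\approx_x$. Since
the maps are not required to be invertible, the relation pulls back along
every smooth map. In particular it can compare the source and target maps of
a Lie groupoid. Since it involves only short flows of fixed vector fields,
it lifts as soon as these vector fields do. These two observations replace
the tools listed in the previous paragraph. The proof uses only ordinary
differential equations, partitions of unity and the inverse function
theorem.

Several ingredients are borrowed. Products of flows as parametrizations go
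back to Sussmann \cite{S}. Maps $z\mapsto e^{f(z)X}z$ were studied by
Maksymenko \cite{M} under the name of shifts. Lemma~\ref{inv} is the
classical invariance of $\cF$ under its flows (\cite[Prop.~1.6]{AS}; see
\cite{GY} for a proof by linear differential equations). The matrix
inversion in Lemma~\ref{exist} and the flow coordinates in
Lemma~\ref{section} are adapted from the proof of \cite[Prop.~2.10]{AS}.
Proposition~\ref{compare} is the counterpart of \cite[Cor.~2.11]{AS} and of
the known openness of the quotient map (see \cite{GZ}). All of these are
proved below in the form we need.

\medskip
The plan is the following.
\begin{itemize}
\item Section 1 contains two computations with flows.
\item Section 2 introduces the relation $\approx$.
\item Section 3 defines $\Hol(\cF)$ and proves Theorem~\ref{main}.
\item Section 4 contains two complements on which the proof does not depend.
We check that $\Hol(\cF)$ is the topological groupoid of \cite{AS}, and we
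recover from it Debord's existence theorem.
\end{itemize}

\section{Preliminaries}

The manifold $M$ is Hausdorff and second countable. We do not require this
of other manifolds, and local arguments on them take place in a coordinate
neighborhood. As usual, the $s$-fibers of a Lie groupoid are Hausdorff. The
time $\tau$ flow of a vector field $X$ is written $e^{\tau X}$.

\subsection{Foliations and words}

We fix a $C^\infty(M)$-submodule $\cF\subset C_c^\infty(M;TM)$ which is
closed under brackets and locally finitely generated. Thus every point has
an open neighborhood $V$ with vector fields $X_1,\dots,X_n\in\cF$ which
\emph{generate $\cF$ on $V$}: every element of $\cF$ is, on $V$, a
combination of the $X_i$ with smooth coefficients.

A \emph{word} is a finite, possibly empty, sequence $a=(X_1,\dots,X_k)$ in
$\cF$. Put
\[
a(\lambda)=e^{\lambda_1X_1}\circ\cdots\circ e^{\lambda_kX_k},
\qquad \lambda\in\R^k .
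\]
For the concatenation $ab$ of two words, the reversed word $\bar a$, and
$\bar\lambda=(-\lambda_k,\dots,-\lambda_1)$, we have
\begin{equation}\label{words}
(ab)(\lambda,\mu)=a(\lambda)\,b(\mu),\qquad
\bar a(\bar\lambda)=a(\lambda)^{-1}.
\end{equation}
The diffeomorphisms $a(\lambda)$ form the group $\Gamma$, whose orbits are
by definition the leaves.

\begin{lemma}\label{inv}
Let $a$ be a word of length $k$ and $Y\in\cF$. There are
$Z_1,\dots,Z_N\in\cF$ and $f_j\in C^\infty(\R^k\times M)$ with
$f_j(0,\cdot)=0$ such that
\[
a(\lambda)_*Y=Y+\sum_j f_j(\lambda,\cdot)\,Z_j .
\]
In particular $g_*\cF\subset\cF$ for every $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $K$ be the union of the supports of the letters of $a$. By a partition
of unity, there is a finite column $Z=(Z_1,\dots,Z_N)$ in $\cF$, with
$Z_1=Y$, whose $C^\infty(M)$-span contains all elements of $\cF$ supported
in $K$. For a letter $X$ of $a$ we then have $[X,Z]=cZ$, where $c$ is a
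matrix of smooth functions. Hence
\[
\partial_\tau\,(e^{\tau X})_*Z=-(e^{\tau X})_*[X,Z]
=-(c\circ e^{-\tau X})\,(e^{\tau X})_*Z .
\]
At each point of $M$ this is a linear differential equation. So
$(e^{\tau X})_*Z=m(\tau,\cdot)Z$, where $m$ is the smooth matrix function on
$\R\times M$ solving $\partial_\tau m=-(c\circ e^{-\tau X})m$ with
$m(0,\cdot)=1$. Applying this to each letter in turn gives
$a(\lambda)_*Z=m_a(\lambda,\cdot)Z$, with $m_a$ smooth and $m_a(0,\cdot)=1$.
Take the first row.
\end{proof}

\subsection{Spans and lifts}

\begin{definition}
\begin{enumerate}
\item A \emph{span} $(U,t,s)$ is a manifold $U$ with a smooth map $t:U\to M$
and a submersion $s:U\to M$. A \emph{morphism} of spans is a smooth map
commuting with $s$ and with $t$.
\item A \emph{lift} of $X\in\cF$ is a vector field $\wt X$ on an open subset
of $U$ such that $ds(\wt X)=0$ and $dt(\wt X)=X\circ t$.
\item A span is \emph{full} if every $X\in\cF$ has a lift near every point.
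\end{enumerate}
\end{definition}

Given lifts near $u\in U$ of the letters of a word $a$, put
$\wt a(\lambda)=e^{\lambda_1\wt X_1}\circ\cdots\circ e^{\lambda_k\wt X_k}$.
For small $\lambda$ this is defined near $u$, and
\begin{equation}\label{lift}
s\circ\wt a(\lambda)=s,\qquad t\circ\wt a(\lambda)=a(\lambda)\circ t .
\end{equation}

A word $a$ of length $k$ defines the span $U_a=\R^k\times M$, with
$s(\lambda,y)=y$ and $t(\lambda,y)=a(\lambda)y$.

\begin{lemma}\label{exist}
Let $b$ be a word and $(\mu,x)\in U_b$. Let $a=(X_1,\dots,X_n)$ generate
$\cF$ on an open neighborhood $V$ of $b(\mu)x$. Then $(0,\mu,x)$ has a full
open neighborhood in $U_{ab}$.
\end{lemma}

\begin{proof}
On $U_{ab}$ we have
$\partial t/\partial\lambda_i=
\big(a(\lambda_1,\dots,\lambda_{i-1},0,\dots,0)_*X_i\big)\circ t$
for $i\le n$. Apply Lemma~\ref{inv} and express the $Z_j$ on $V$ in terms of
the generators. On $t^{-1}(V)$ we obtain
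\[
\frac{\partial t}{\partial\lambda_i}=\sum_j m_{ij}\,(X_j\circ t),
\]
where $m$ is a smooth $n\times n$ matrix, equal to $1$ where $\lambda=0$. On
the open set where $m$ is invertible,
$\wt X_i=\sum_j(m^{-1})_{ij}\,\partial/\partial\lambda_j$ lifts $X_i$. If
$X=\sum h_iX_i$ on $V$, then $\sum(h_i\circ t)\wt X_i$ lifts $X$.
\end{proof}

\section{Shifts}

Let $P$ be a manifold and $a$ a word of length $k$. Given smooth maps
$\varphi:P\to M$ and $f:P\to\R^k$, the \emph{shift} $a(f)\varphi$ is the
smooth map $z\mapsto a(f(z))\,\varphi(z)$.

\begin{definition}
Let $\varphi,\psi$ be smooth maps to $M$ defined near $p\in P$. We write
$\varphi\approx_p\psi$ if $\psi=a(f)\varphi$ near $p$, for some word $a$ and
some smooth $f$ with $f(p)=0$.
\end{definition}

\begin{lemma}\label{rules}
\begin{enumerate}
\item The relation $\approx_p$ is an equivalence relation, and equivalent
maps agree at $p$.
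\item If $\varphi\approx_p\psi$ and $\theta$ is a smooth map with
$\theta(p')=p$, then $\varphi\circ\theta\approx_{p'}\psi\circ\theta$.
\item If $\varphi\approx_p\psi$ and $g\in\Gamma$, then
$g\circ\varphi\approx_p g\circ\psi$.
\item For every smooth $f$ we have
$a(f)\varphi\approx_p a(f(p))\circ\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{words} and $a(0)=\id$. For (b), replace $f$ by
$f\circ\theta$. For (c), use $g\circ e^{\tau X}=e^{\tau g_*X}\circ g$ and
Lemma~\ref{inv}. For a word with one letter, (d) follows from
$e^{fX}\varphi=e^{(f-f(p))X}(e^{f(p)X}\circ\varphi)$. The general case
follows by induction on the length, using (c).
\end{proof}

\begin{lemma}\label{section}
Let $(U,t,s)$ be a span and $\sigma$ a local section of $s$ through $u$. If
$\ker ds_u$ is spanned by values of lifts, then
$t\approx_u t\circ\sigma\circ s$.
\end{lemma}

\begin{proof}
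Choose a word $a$ and lifts of its letters whose values at $u$ form a basis
of $\ker ds_u$. The map $(\lambda,y)\mapsto\wt a(\lambda)\sigma(y)$ has
invertible differential at $(0,s(u))$. By \eqref{lift}, its local inverse
has the form $z\mapsto(f(z),s(z))$, and $f(u)=0$. Thus
$z=\wt a(f(z))\,\sigma(s(z))$ near $u$. Applying $t$ gives
$t=a(f)(t\circ\sigma\circ s)$.
\end{proof}

\section{The holonomy groupoid}

\subsection{The groupoid and its plots}

\begin{definition}
The \emph{holonomy groupoid} $\Hol=\Hol(\cF)$ is the quotient of
$\Gamma\times M$ in which $(g,x)$ is identified with $(h,x)$ when
$g\approx_xh$. Writing $[g,x]$ for the class of $(g,x)$, we put
\[
s[g,x]=x,\qquad t[g,x]=gx,\qquad [g,hx]\,[h,x]=[gh,x].
\]
\end{definition}

These operations are well defined by Lemma~\ref{rules}. Indeed, if
$g\approx_{hx}g'$ and $h\approx_xh'$, then $gh\approx_xg'h\approx_xg'h'$.
The groupoid axioms are inherited from $\Gamma\ltimes M$, with
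$1_x=[\id,x]$ and $[g,x]^{-1}=[g^{-1},gx]$. The orbits of $\Hol$ are those
of $\Gamma$, which is Theorem~\ref{main}.a).

\begin{definition}
A span $(U,t,s)$ is a \emph{plot} if for every $u\in U$ there is
$g\in\Gamma$ with $t\approx_u g\circ s$.
\end{definition}

Apply Lemma~\ref{rules}.b) to $s$ and to a local section of $s$ through $u$.
It shows that $g\circ s\approx_uh\circ s$ if and only if
$g\approx_{s(u)}h$. A plot therefore has a map $q_U:U\to\Hol$, commuting
with $s$ and $t$, characterized by
\begin{equation}\label{q}
q_U(u)=[g,s(u)]\iff t\approx_u g\circ s .
\end{equation}
By the same lemma,
\begin{equation}\label{nat}
q_U\circ\theta=q_V\quad\text{for every morphism of plots }\theta:V\to U .
\end{equation}
Open subsets of plots are plots. By Lemma~\ref{rules}.d), each $U_a$ is a
plot, with map $q_a(\lambda,y)=[a(\lambda),y]$. The empty word gives the
plot $(M,\id,\id)$, for which $q_M$ is the unit map.

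We declare $O\subset\Hol$ \emph{open} if $q_U^{-1}(O)$ is open for every
plot $U$.

\begin{proposition}\label{compare}
Let $U$ be a full plot.
\begin{enumerate}
\item If $V$ is a plot and $q_V(v)=q_U(u)$, there is a morphism $\theta$
from an open neighborhood of $v$ to $U$ with $\theta(v)=u$.
\item The map $q_U$ is open.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Write $q_V(v)=q_U(u)=[g,x]$. Take a local section $\sigma$ of $s_U$
through $u$ and put $\theta_0=\sigma\circ s_V$. Then $\theta_0(v)=u$ and
$s_U\circ\theta_0=s_V$. By \eqref{q},
\[
t_U\circ\theta_0\;\approx_v\;g\circ s_U\circ\theta_0
\;=\;g\circ s_V\;\approx_v\;t_V .
\]
So $t_V=a(f)(t_U\circ\theta_0)$ near $v$, with $f(v)=0$. Lift the letters of
$a$ near $u$ and put $\theta(z)=\wt a(f(z))\,\theta_0(z)$. Since $f(v)=0$,
this is defined near $v$ and $\theta(v)=u$. It is a morphism by
\eqref{lift}.

b) Let $O\subset U$ be open, let $V$ be a plot, and suppose $q_V(v)=q_U(u)$
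with $u\in O$. For $\theta$ as in (a), the set $\theta^{-1}(O)$ is a
neighborhood of $v$. By \eqref{nat} it lies in $q_V^{-1}(q_U(O))$, which is
therefore open.
\end{proof}

\begin{proposition}\label{top}
$\Hol$ is a topological groupoid.
\end{proposition}

\begin{proof}
The maps $s$, $t$ and $q_M$ are continuous by definition of the topology.
Let $\Omega$ be the disjoint union of the full open subsets of all the
$U_a$. The map $q:\Omega\to\Hol$ is continuous. It is open by
Proposition~\ref{compare}. It is onto by Lemma~\ref{exist}, because
$q_{ab}(0,\mu,x)=[b(\mu),x]$. Hence $q\times q$ is a continuous open
surjection too, and so is its restriction over the set of composable pairs.
It thus suffices to check the continuity of inversion and multiplication
after composing with these quotient maps. There they are given by
\[
q_a(\lambda,y)^{-1}=q_{\bar a}(\bar\lambda,a(\lambda)y),\qquad
q_a(\lambda,b(\mu)y)\;q_b(\mu,y)=q_{ab}(\lambda,\mu,y),
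\]
and the right-hand sides are continuous.
\end{proof}

\subsection{Minimality}

Let $G\rightrightarrows M$ be a Lie groupoid, with Lie algebroid
$A=\ker ds|_M$ and anchor $\rho=dt|_A$. Assume that $G$ defines $\cF$, that
is, $\cF=\rho(C_c^\infty(M;A))$. Let $G_0$ be the union over $x\in M$ of the
connected components of $1_x$ in $s^{-1}(x)$. The next statement contains
Theorem~\ref{main}.b).

\begin{proposition}\label{min}
The set $G_0$ is an open subgroupoid of $G$ and a full plot. The map
$q_{G_0}$ is a continuous, open and surjective morphism of groupoids.
\end{proposition}

\begin{proof}
The right-invariant vector field associated with $\xi\in C_c^\infty(M;A)$ is
a lift of $\rho(\xi)$. So $(G,t,s)$ is a full span, and lifts span $\ker ds$
at every point. These vector fields are complete. Indeed, as $\xi$ has
compact support, the integral curves through the units exist for a uniform
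time, and all other integral curves are right translates of these.

Let $\wt\Gamma$ be the group generated by their flows. Each
$\wt g\in\wt\Gamma$ preserves $s$ and satisfies $t\circ\wt g=g\circ t$ for
a unique $g\in\Gamma$, and every $g\in\Gamma$ occurs in this way. Since
$\wt g$ commutes with right translations,
\begin{equation}\label{mult}
\wt g(1_{hx})\cdot\wt h(1_x)=(\wt g\,\wt h)(1_x).
\end{equation}
The orbits of $\wt\Gamma$ are connected, and they are open in the $s$-fibers
by the inverse function theorem. They are therefore the components of the
$s$-fibers, so that
\[
G_0=\{\wt g(1_x);\ \wt g\in\wt\Gamma,\ x\in M\}.
\]
By \eqref{mult}, this is a subgroupoid. It contains a neighborhood of each
unit, because $s$ is a submersion. Being $\wt\Gamma$-invariant, it is open.

Apply Lemma~\ref{section} to the section $\sigma(y)=\wt g(1_y)$, for which
$t\circ\sigma=g$. We find that $G_0$ is a plot and that
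\[
q_{G_0}\big(\wt g(1_x)\big)=[g,x].
\]
Thus $q_{G_0}$ is continuous and onto. It is a morphism by \eqref{mult}, and
it is open by Proposition~\ref{compare}.
\end{proof}

\subsection{The almost regular case}

A Lie groupoid is a \emph{quasi-graphoid} if every smooth map $\theta$ from
an open subset of $M$ to the groupoid with $s\circ\theta=t\circ\theta=\id$
takes its values in the units. The holonomy groupoid of an almost regular
foliation, in the sense of Pradines--Bigonnet and Debord, is the
$s$-connected quasi-graphoid integrating its almost injective Lie algebroid
\cite{D1}.

In the regular case, Winkelnkemper's graph is also an $s$-connected
quasi-graphoid defining $\cF$. To see the quasi-graphoid property, take
$\theta$ as above, and let $h$ be the holonomy of the loop $\theta(x)$,
acting on the plaques of a foliation chart at $x$. By definition of the
charts of the graph, an arrow near $\theta(x)$ which starts on a plaque $Q$
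ends on $h(Q)$. So $s\circ\theta=t\circ\theta=\id$ forces the germ of $h$ to
be trivial, and $\theta(x)$ is a unit.

The following proposition therefore completes the proof of
Theorem~\ref{main}.

\begin{proposition}\label{qg}
If $G$ is an $s$-connected quasi-graphoid defining $\cF$, then
$q_G:G\to\Hol$ is an isomorphism of topological groupoids.
\end{proposition}

\begin{proof}
By Proposition~\ref{min}, we only have to show that the kernel of $q_G$
consists of units. Suppose $q_G(\gamma)=1_x=q_M(x)$.
Proposition~\ref{compare}.a), with $V=M$, gives a smooth map $\theta$
defined near $x$ with $\theta(x)=\gamma$ and
$s\circ\theta=t\circ\theta=\id$. Hence $\gamma$ is a unit.
\end{proof}

\section{Complements}

Both complements use the following remark. Let $U,V$ be plots whose maps $t$
are submersions. Let $U^{-1}$ be $U$ with $s$ and $t$ exchanged. Let
$U\circ V=\{(u,v);\ s_U(u)=t_V(v)\}$, with target $t_U(u)$ and source
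$s_V(v)$. These spans are plots, and
\begin{equation}\label{comp}
q_{U^{-1}}(u)=q_U(u)^{-1},\qquad q_{U\circ V}(u,v)=q_U(u)\,q_V(v).
\end{equation}
Indeed, suppose $t_U\approx_u g\circ s_U$ and $t_V\approx_v h\circ s_V$.
Lemma~\ref{rules} gives $s_U\approx_u g^{-1}\circ t_U$. On $U\circ V$,
omitting the projections, it gives
$t_U\approx g\circ s_U=g\circ t_V\approx gh\circ s_V$ at $(u,v)$.

\subsection{Comparison with the path holonomy atlas}

We recall the definitions of \cite{AS}. For a submersion $t:U\to M$, the
module $t^{-1}(\cF)$ consists of the compactly supported vector fields $Z$
on $U$ such that $dt(Z)$ is a finite sum $\sum f_i\,(X_i\circ t)$ with
$f_i\in C_c^\infty(U)$ and $X_i\in\cF$. A \emph{bi-submersion} is a span in
which $t$ is also a submersion and
\[
s^{-1}(\cF)=t^{-1}(\cF)=C_c^\infty(U;\ker ds)+C_c^\infty(U;\ker dt).
\]
The \emph{path holonomy atlas} is a family of bi-submersions. It is
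generated under inverse and composition by open sets $W\subset\R^n\times M$,
with $s(\lambda,y)=y$ and $t(\lambda,y)=e^{\sum\lambda_iX_i}y$ for suitable
$X_i\in\cF$, such that the sets $s(W)$ cover $M$. The groupoid $\Hol_{AS}$
is the quotient space of the disjoint union of its members, two points being
identified when a local morphism sends one to the other. Composition of
bi-submersions induces the product.

\begin{proposition}
The maps $q_U$ induce an isomorphism of topological groupoids
$\Hol_{AS}\to\Hol$.
\end{proposition}

\begin{proof}
Let $u$ be a point of a bi-submersion $U$, and $X\in\cF$. As $t$ is a
submersion, some element of $t^{-1}(\cF)$ is $t$-related to $X$ near $u$.
Its summand in $C_c^\infty(U;\ker ds)$ is a lift of $X$ near $u$, so $U$ is
full. Moreover, if $Z\in C_c^\infty(U;\ker ds)$ and
$dt(Z)=\sum f_i\,(X_i\circ t)$, then $Z-\sum f_i\wt X_i$ is a lift of $0$
near $u$. Hence lifts span $\ker ds_u$.

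Lemma~\ref{section}, applied to the sections $y\mapsto(\lambda,y)$, now
shows that each $W$ is a plot. By the remark above, all members of the atlas
are full plots. By \eqref{nat}, \eqref{comp} and Proposition~\ref{compare},
their maps $q_U$ induce an injective, continuous and open morphism
$\Hol_{AS}\to\Hol$.

Its image $\Hol'$ is an open subgroupoid containing all the units. The
cosets $\Hol'\gamma$ partition each $s$-fiber of $\Hol$ into open subsets.
These fibers are connected, since $\tau\mapsto q_a(\tau\lambda,x)$ joins
$1_x$ to $[a(\lambda),x]$. Hence $\Hol'=\Hol$.
\end{proof}

\subsection{The smooth structure in the almost regular case}

The statement of Theorem~\ref{main}.c) refers to a Lie groupoid whose
existence is a theorem of Debord \cite{D1}. That theorem can also be read
off from $\Hol$. The additional ingredient is the lower bound for the
periods of a Lipschitz vector field \cite{Y}. Such a bound was applied to
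the holonomy groupoid in \cite{D2}.

\begin{proposition}
Let $\cF=\rho(C_c^\infty(M;A))$, where $A$ is a Lie algebroid whose anchor
$\rho$ is injective over a dense set $D$. Then $\Hol$ is an $s$-connected
quasi-graphoid with Lie algebroid $A$.
\end{proposition}

\begin{proof}
Fix $x\in M$. Let $a=(X_1,\dots,X_n)$ consist of the anchors of compactly
supported sections which form a frame of $A$ on a neighborhood $V$ of $x$.
The proof of Lemma~\ref{exist}, with $b$ empty, gives a full open
neighborhood $U\subset t^{-1}(V)$ of $u_0=(0,x)$ in $U_a$, on which the
lifts $\wt X_i$ form a frame of $\ker ds$. We claim that $q_a$ is injective
near $u_0$.

The map $(v,u)\mapsto(e^{\sum v_i\wt X_i}u,\,u)$ is a local diffeomorphism
from $\R^n\times U$ to $U\times_{s,s}U$ at $(0,u_0)$. Fix a closed
coordinate ball $B$ centered at $x$. Then $u_0$ has an open neighborhood
$U'\subset U$ with the following property. If $u,u'\in U'$ have the same
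source, then $u'=e^{\sum v_i\wt X_i}u$, where $Y=\sum v_iX_i$ is
$\frac12$-Lipschitz on $B$ and the curve $c(\tau)=e^{\tau Y}t(u)$,
$0\le\tau\le1$, stays in $B$. If also $t(u)=t(u')$, then
$\int_0^1\dot c=0$, whence
\[
\max_\tau|\dot c(\tau)|\le\max_{\tau,\tau'}|\dot c(\tau)-\dot c(\tau')|
\le\tfrac12\max_{\tau,\tau'}|c(\tau)-c(\tau')|
\le\tfrac12\max_\tau|\dot c(\tau)| .
\]
So $Y$ vanishes at $t(u)$. When $t(u)\in D$, this gives $v=0$ and $u=u'$.
Consequently a morphism from an open subset of $U'$ to $U'$ fixes every
point of its domain lying in $t^{-1}(D)$. This set is dense, since $t$ is a
submersion, so the morphism is the identity. The claim follows from
Proposition~\ref{compare}.a).

For $g\in\Gamma$, the span $(U',t,g^{-1}\circ s)$ is a full plot. Its map
$u\mapsto q_a(u)\,[g,g^{-1}s(u)]$ is injective, hence an open embedding, and
it sends $u_0$ to $[g,g^{-1}x]$. As $x$ and $g$ vary, we obtain charts
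covering $\Hol$. By Proposition~\ref{compare}.a) and \eqref{nat}, the map of
every plot is smooth in these charts. In particular the charts are
compatible and the unit map is smooth. By \eqref{comp}, inversion and
multiplication are smooth. The maps $s$ and $t$ are submersions in every
chart. The fiber $s^{-1}(x)$ is connected, as we saw above. It is Hausdorff,
because its diagonal is given by the closed conditions
$t(\gamma)=t(\gamma')$ and $\gamma^{-1}\gamma'=1_x$.

Near $x$, the Lie algebroid of $\Hol$ has the frame
$\partial/\partial\lambda_i$, with anchors $X_i$. Its anchor therefore maps
its compactly supported sections bijectively onto $\cF$, as does that of
$A$. So the two algebroids are isomorphic. Finally, a common local section
of $s$ and $t$, read in a chart, is a morphism of plots defined on an open
subset of $(M,\id,\id)$. By \eqref{nat} it is the unit map.
\end{proof}

\begin{thebibliography}{99}

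\bibitem{AS} I. Androulidakis and G. Skandalis, The holonomy groupoid of a
singular foliation. \emph{J. Reine Angew. Math.} 626 (2009), 1--37;
arXiv:math/0612370.

\bibitem{AZ} I. Androulidakis and M. Zambon, Holonomy transformations for
singular foliations. \emph{Adv. Math.} 256 (2014), 348--397;
arXiv:1205.6008.

\bibitem{BP} B. Bigonnet and J. Pradines, Graphe d'un feuilletage singulier.
\emph{C. R. Acad. Sci. Paris} 300 (1985), 439--442.

\bibitem{D1} C. Debord, Holonomy groupoids of singular foliations.
\emph{J. Differential Geom.} 58 (2001), 467--500.

\bibitem{D2} C. Debord, Longitudinal smoothness of the holonomy groupoid.
\emph{C. R. Math. Acad. Sci. Paris} 351 (2013), 613--616.

\bibitem{GV} A. Garmendia and J. Villatoro, Integration of singular
foliations via paths. arXiv:1912.02148.

\bibitem{GY} A. Garmendia and O. Yudilevich, On the inner automorphisms of a
singular foliation. \emph{Math. Z.} 293 (2019), 725--729.

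\bibitem{GZ} A. Garmendia and M. Zambon, Hausdorff Morita equivalence of
singular foliations. arXiv:1803.00896.

\bibitem{JV} P. Joshi and J. Villatoro, On the holonomy of Lie algebroids.
arXiv:2608.19399.

\bibitem{LLR} C. Laurent-Gengoux, R. Louis and L. Ryvkin, An invitation to
singular foliations. arXiv:2407.14932.

\bibitem{M} S. Maksymenko, Smooth shifts along flows. arXiv:math/0106199.

\bibitem{P} J. Pradines, How to define the differentiable graph of a
singular foliation. \emph{Cahiers Topologie G\'eom. Diff\'erentielle
Cat\'eg.} 26 (1985), 339--380.

\bibitem{S} H. J. Sussmann, Orbits of families of vector fields and
integrability of distributions. \emph{Trans. Amer. Math. Soc.} 180 (1973),
171--188.

\bibitem{TZ} N. Tribouillard and M. Zambon, Holonomy groupoids of singular
subalgebroids in the non-integrable case. arXiv:2611.18160.

\bibitem{W} H. E. Winkelnkemper, The graph of a foliation. \emph{Ann. Global
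Anal. Geom.} 1 (1983), 51--75.

\bibitem{Y} J. A. Yorke, Periods of periodic solutions and the Lipschitz
constant. \emph{Proc. Amer. Math. Soc.} 22 (1969), 509--512.

\end{thebibliography}

\end{document}
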